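\documentclass[a4paper,12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open problem}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{A square-root logarithmic bound for\\ fractional $L$-intersecting families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fix a set $L$ of $s$ rational numbers in $[0,1)$. A family $\F$ of subsets of $[n]$ is \emph{fractional $L$-intersecting} if any two distinct members $A,B$ satisfy $|A\cap B|\in\{\theta|A|,\theta|B|\}$ for some $\theta\in L$. Balachandran, Mathew and Mishra proved that $|\F|=O(n^s\ln^2n/\ln\ln n)$, and that $|\F|=O(n\ln n)$ when $L$ is a single fraction with prime denominator. We prove that $|\F|=O(n^s\sqrt{\ln n})$ for every $L$, which improves both bounds. We also prove that $|\F|=O(n^s)$ if $0\in L$, or if $L$ fails an explicit integrality condition.
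\end{abstract}

\section{Introduction}
\label{sec:intro}

Write $[n]=\{1,\ldots,n\}$. If the pairwise intersections in a family of subsets of $[n]$ have only $s$ different sizes, then the family has at most $\sum_{i=0}^s\binom ni$ members, by a theorem of Frankl and Wilson \cite{FW}. For uniform families, Ray-Chaudhuri and Wilson \cite{RW} had earlier obtained the bound $\binom ns$.

Balachandran, Mathew and Mishra \cite{BMM} proposed a version in which the permitted intersection sizes scale with the sets. Let $L=\{\theta_1,\ldots,\theta_s\}$ be a set of $s\ge1$ rational numbers in $[0,1)$. A family $\F$ of subsets of $[n]$ is \emph{fractional $L$-intersecting} if for all distinct $A,B\in\F$ there is a $\theta\in L$ with $|A\cap B|\in\{\theta|A|,\theta|B|\}$. For fixed $L$, the main theorem of \cite{BMM} gives
\[
|\F|=O\left(n^s\,\frac{\ln^2n}{\ln\ln n}\right),
\]
and the authors expected that the logarithmic factor could be removed. Mishra \cite{Mishra} extended this bound to $r$-wise intersections. To our knowledge, it has not been improved for general $L$. Our main result is the following.

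\begin{theorem}
\label{thm:main}
For every set $L=\{\theta_1,\ldots,\theta_s\}$ of $s$ rational numbers in $[0,1)$ there is a constant $C_L$ such that, for all $n\ge2$, every fractional $L$-intersecting family $\F$ of subsets of $[n]$ satisfies
\[
|\F|\le C_L\,n^s\sqrt{\ln n}.
\]
Moreover,
\begin{enumerate}
\item[(a)] if $0\in L$, then $|\F|\le C_L\,n^s$, and
\item[(b)] if one of the numbers $\lambda_i=\prod_{j\ne i}\frac{1-\theta_j}{\theta_i-\theta_j}$, $i\in[s]$, is not an integer, then $|\F|\le C_L\,n^{s-1}\ln n$.
\end{enumerate}
\end{theorem}

Two examples illustrate the last two statements.

\begin{example}
Let $L=\{0,\frac1s,\ldots,\frac{s-1}s\}$. As noted in \cite{BMM}, the $s$-element subsets of $[n]$ form a fractional $L$-intersecting family. Statement (a) shows that the maximum size for this $L$ is $\Theta(n^s)$.
\end{example}

\begin{example}
For $s=2$, Statement (b) applies unless $(1-\theta_1)/(\theta_2-\theta_1)$ is an integer. For instance, a fractional $\{\frac14,\frac34\}$-intersecting family has $O(n\ln n)$ members.
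\end{example}

The case $L=\{\frac ab\}$ has received the most attention, especially $L=\{\frac12\}$, where the families are called \emph{bisection closed}. For fixed prime $b$, the bound $O(n\ln n)$ is proved in \cite{BMM}. That paper also constructs bisection closed families of size $\frac{3n}2-2$ and conjectures a linear upper bound for such families. Linear bounds were later proved under additional hypotheses: by Balachandran, Bhattacharya, Kher, Mathew and Sankarnarayanan \cite{BBKMS} when triple intersections are also constrained, and by Balachandran, Das and Sankarnarayanan \cite{BDS} when all sets have size $O(n^{1/3})$. Theorem \ref{thm:main} appears to be the first bound of order $o(n\ln n)$ for arbitrary bisection closed families. In the singleton case our constants are explicit.

\begin{theorem}
\label{thm:single}
Let $\frac ab\in[0,1)$ be irreducible, let $p$ be a prime not dividing $b-a$, and let $n\ge2$. Every fractional $\{\frac ab\}$-intersecting family $\F$ of subsets of $[n]$ satisfies
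\[
|\F|\le\left(12p+131\sqrt{p\log_2n}\right)n+1.
\]
\end{theorem}

The $O(n\ln n)$ bound in \cite{BMM} comes from sorting the sets by the power of a prime that divides their size, and bounding each class separately. We show that the classes cannot all be large at once. The tool is a lower bound on the rank of a matrix $cD+DM-MD$, where $D$ is diagonal and $M$ has integer entries. If this rank were too small, some nonzero minor of $M$ would be divisible by a prime power larger than Hadamard's inequality allows.

Section \ref{sec:general} proves this rank inequality and Theorem \ref{thm:main}. Section \ref{sec:single} proves Theorem \ref{thm:single} and shows that the rank inequality is nearly optimal. Section \ref{sec:discussion} lists the questions that our results leave unanswered.

\section{The general case}
\label{sec:general}

We write $\one_A$ for the incidence vector of $A$ and $\one$ for the all ones vector. For a matrix $N$, the submatrix with rows $S$ and columns $T$ is $N[S,T]$, and $N^{\circ j}$ is obtained by raising each entry to the power $j$. The empty matrix has determinant $1$. The $p$-adic valuation on $\mathbb Q$ is $v_p$, with $v_p(0)=\infty$. A rational number is \emph{$p$-integral} if its valuation is non-negative, and a matrix is $p$-integral if all its entries are. We will use the fact that the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.

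\subsection{A rank inequality}

\begin{theorem}
\label{thm:rank}
Let $p$ be a prime and $c$ an integer not divisible by $p$. Let $D=\diag(k_1,\ldots,k_m)$, where the $k_x$ are positive integers, and let $M$ be an $m\times m$ integer matrix. Let $h\ge1$ be such that $k_x\le p^h$ and $\sqrt m\,|M(x,y)|\le p^h$ for all $x,y\in[m]$. Then
\[
m\le\left(12p+92\sqrt{ph}\right)\rk(cD+DM-MD).
\]
\end{theorem}

\subsubsection{Auxiliary lemmas}

Fix $p$, $c$ and $D$. The \emph{level} of $x\in[m]$ is $v_p(k_x)$. For $I\subseteq[m]$ put $D_I=D[I,I]$. For a matrix $N$ with rows and columns indexed by $I$, put
\[
G(N)=cD_I+D_IN-ND_I,\qquad r(N)=\rk G(N).
\]
Thus $G(N)$ has diagonal entries $ck_x$ and off-diagonal entries $(k_x-k_y)N(x,y)$. In the next three lemmas, $N$ is a $p$-integral matrix indexed by $I$. The first lemma is a matrix form of the argument used for singletons in \cite{BMM}.

\begin{lemma}
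\label{lem:levels}
If the elements of $I$ have at most $u$ different levels, then $|I|\le(p-1)u\,r(N)$.
\end{lemma}

\begin{proof}
Partition $I$ into at most $(p-1)u$ classes according to the level $\ell$ of $x$ and the residue of $k_x/p^\ell$ modulo $p$. If $X$ is a class of level $\ell$, then $p^{-\ell}G(N)[X,X]$ is $p$-integral and reduces modulo $p$ to an invertible diagonal matrix. Hence $|X|\le r(N)$.
\end{proof}

The second lemma is a $p$-adic analogue of the decay of singular values of matrices with low displacement rank; see Beckermann and Townsend \cite{BT}.

\begin{lemma}
\label{lem:decay}
Let $g,l$ be positive integers, and let $S,T\subseteq I$ with $|S|=|T|=e$. Suppose that every level in $S$ exceeds every level in $T$ by at least $g$. Then
\[
v_p(\det N[S,T])\ge lg\,\bigl(e-l\,r(N)\bigr).
\]
\end{lemma}

\begin{proof}
Put $Z=N[S,T]$, and consider the rank preserving linear map $\phi(Y)=D_SYD_T^{-1}$. Since $S$ and $T$ are disjoint, $\phi(Z)-Z=G(N)[S,T]\,D_T^{-1}$, which has rank at most $r(N)$. By telescoping, $Y=Z-\phi^l(Z)$ has rank at most $l\,r(N)$. Every entry of $\phi^l(Z)$ has valuation at least $lg$, and in particular $Y$ is $p$-integral. Expand $\det Z=\det(Y+\phi^l(Z))$ by linearity in the columns. Every nonzero term takes at most $l\,r(N)$ columns from $Y$, and hence at least $e-l\,r(N)$ columns from $\phi^l(Z)$.
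\end{proof}

The third lemma splits $N$ into two matrices whose values of $r$ add up to at most $r(N)$. It rests on the classical fact that Schur complements inherit displacement structure (see \cite{KS}). We choose the pivot block so that $p$-integrality is inherited too.

\begin{lemma}
\label{lem:split}
Let $I=S\cup T$ be a partition. There are $S_0\subseteq S$ and $T_0\subseteq T$ of equal size, with $Z=N[S_0,T_0]$ nonsingular, and $p$-integral matrices $N_1$ and $N_2$ indexed by $S\setminus S_0$ and $T\setminus T_0$ respectively, with the following properties.
\begin{enumerate}
\item[(i)] $r(N_1)+r(N_2)\le r(N)$.
\item[(ii)] For any square submatrices $N_1[X_1,Y_1]$ and $N_2[X_2,Y_2]$,
\[
\det N[S_0\cup X_1\cup X_2,\;T_0\cup Y_1\cup Y_2]=\pm\det Z\cdot\det N_1[X_1,Y_1]\cdot\det N_2[X_2,Y_2].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\rk N[S,T]$, which may be zero. Among the nonsingular $e\times e$ submatrices of $N[S,T]$, choose $Z=N[S_0,T_0]$ with $v_p(\det Z)$ minimal. Put $S'=S\setminus S_0$, $T'=T\setminus T_0$, $I'=S'\cup T'$, and
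\[
N'=N[I',I']-N[I',T_0]\,Z^{-1}N[S_0,I'].
\]
Let $N_1=N'[S',S']$ and $N_2=N'[T',T']$. By Cramer's rule, each entry of $N[S',T_0]Z^{-1}$ and of $Z^{-1}N[S_0,T']$ is, up to sign, an $e\times e$ minor of $N[S,T]$ divided by $\det Z$. These two matrices are therefore $p$-integral. The first shows that $N_1$ is $p$-integral, and the second shows that $N_2$ is.

Since $N[S,T]$ and $Z$ have the same rank, $N'[S',T']=0$. So $N'$ is block triangular, and (ii) follows from the determinant formula for a Schur complement.

For (i), let $\widetilde N$ and $\widetilde G$ be the submatrices of $N$ and $G(N)$ with rows $S_0\cup I'$ and columns $T_0\cup I'$. The sets $S_0,T_0,I'$ are pairwise disjoint, so
\[
\widetilde G=\begin{pmatrix}0&0\\0&cD_{I'}\end{pmatrix}
+\begin{pmatrix}D_{S_0}&0\\0&D_{I'}\end{pmatrix}\widetilde N
-\widetilde N\begin{pmatrix}D_{T_0}&0\\0&D_{I'}\end{pmatrix}.
\]
Define
\[
P=\begin{pmatrix}-N[I',T_0]Z^{-1}&\mathrm{Id}\end{pmatrix},\qquad
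Q=\begin{pmatrix}-Z^{-1}N[S_0,I']\\ \mathrm{Id}\end{pmatrix}.
\]
Then $P\widetilde N=\begin{pmatrix}0&N'\end{pmatrix}$ and $\widetilde NQ=\binom{0}{N'}$. It follows that
\[
P\widetilde GQ=cD_{I'}+D_{I'}N'-N'D_{I'}=G(N'),
\]
and so $r(N')\le r(N)$. Finally, $G(N')$ is block triangular with diagonal blocks $G(N_1)$ and $G(N_2)$.
\end{proof}

\subsubsection{The proof}

\begin{proof}[Proof of Theorem \ref{thm:rank}]
Put
\[
R=r(M),\qquad g=\left\lceil\sqrt{h/p}\right\rceil,\qquad u=6g,\qquad g_d=2^{\lfloor d/2\rfloor}g\quad(d\ge0).
\]
Let $t\ge0$ be the least integer with $2^tu>h$. Then $t+1\le1+\log_2h\le2\sqrt h$.

\medskip\noindent\emph{Creating gaps between the levels.}
Choose an integer $\tau\in[0,2^tu)$ uniformly at random, and call $v_p(k_x)+\tau$ the \emph{position} of $x$. All positions lie in $[0,2^{t+1}u)$. Discard $x$ if, for some $d\in\{0,\ldots,t\}$, its position modulo $2^du$ lies in $[0,g_d)$. This has probability at most
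\[
\sum_{d\ge0}\frac{g_d}{2^du}=\frac{3g}u=\frac12.
\]
Fix $\tau$ so that the set $I_0$ of remaining indices has $|I_0|\ge m/2$.

\medskip\noindent\emph{Splitting repeatedly.}
Start with the interval $[0,2^{t+1}u)$ and the matrix $M[I_0,I_0]$, and perform rounds $d=t,t-1,\ldots,0$. At the start of round $d$ we have a partition of $[0,2^{t+1}u)$ into intervals of length $2^{d+1}u$. Each interval carries a $p$-integral matrix $N$ whose indices have their positions in that interval. Bisect the interval, and let $S$ and $T$ be the indices in its upper and lower half. Apply Lemma \ref{lem:split}, and assign $N_1$ to the upper half and $N_2$ to the lower half. By Lemma \ref{lem:split}(i), the sum of $r(N)$ over the current intervals is always at most $R$.

Each split produces a nonsingular pivot block $Z$. Let $E$ be the sum of the orders of all these blocks. The splits remove exactly $2E$ indices in total. The final intervals have length $u$, so Lemma \ref{lem:levels} gives
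\begin{equation}
\label{eq:count}
\frac m2\le|I_0|\le2E+(p-1)uR\le2E+6\left(p+\sqrt{ph}\right)R.
\end{equation}

\medskip\noindent\emph{Estimating $E$.}
Apply Lemma \ref{lem:split}(ii) inductively, from the last round back to the first. It shows that $\prod_Z\det Z$, taken over all splits, is up to sign an $E\times E$ minor of $M$. This product is thus a nonzero integer. By Hadamard's inequality its absolute value is at most $p^{hE}$, and hence
\begin{equation}
\label{eq:hadamard}
\sum_Zv_p(\det Z)\le hE.
\end{equation}

Consider a split of a matrix $N$ in round $d$, with pivot block $Z$ of order $e$. The upper half of the interval begins at a multiple of $2^du$, so its first $g_d$ positions are unoccupied. Therefore Lemma \ref{lem:decay} applies to $Z$ with gap $g_d$. Taking $l_d=\lceil2h/g_d\rceil$, we obtain
\[
v_p(\det Z)\ge2h\bigl(e-l_d\,r(N)\bigr).
\]
(If the right side is negative, this holds because $Z$ is $p$-integral.) Summing over all splits and using \eqref{eq:hadamard}, we get $hE\ge2h\bigl(E-R\sum_{d=0}^tl_d\bigr)$. Since $\sum_{d\ge0}1/g_d=4/g$, it follows that
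\[
E\le2R\sum_{d=0}^tl_d\le2R\left(\frac{8h}g+t+1\right)\le20\sqrt{ph}\,R.
\]
Substituting this into \eqref{eq:count} proves the theorem.
\end{proof}

\subsection{Rounding a Gram matrix}

For $s\ge2$ we also need to control the matrix that records which fraction each pair of sets uses. For sets of nearly equal size, a multiple of this matrix is obtained by rounding a Gram matrix.

Let $\gamma$ be a positive integer and $0<\varepsilon\le\frac14$. A finite system $(u_x)_{x\in I}$ of vectors in a Euclidean space is \emph{$(\gamma,\varepsilon)$-integral} if $\|u_x\|^2\le\gamma$ for all $x$, and each $\langle u_x,u_y\rangle$ (including $x=y$) is within $\varepsilon$ of an integer $\Gamma(x,y)$. We call $\Gamma$ the \emph{rounded Gram matrix}. Its entries lie in $[-\gamma,\gamma]$.

\begin{lemma}
\label{lem:round}
For every positive integer $\gamma$ there are $\varepsilon\in(0,\frac14]$ and $C>0$ such that the rounded Gram matrix of every $(\gamma,\varepsilon)$-integral system satisfies
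\[
\rk\Gamma[X,I]\le C\rk\Gamma[X,X]\qquad\text{for all }X\subseteq I.
\]
\end{lemma}

The proof uses Ramsey's theorem to find nearly regular simplices, as in the work of Balla, Dr\"axler, Keevash and Sudakov on spherical codes \cite{BDKS}. It then proceeds by induction on the norm while allowing the error to grow, in the spirit of Green and Sanders' treatment of almost integer-valued functions \cite{GS}.

\begin{proof}
It is enough to prove the following.

\begin{claim}
For every $k\in\{0,\ldots,\gamma\}$ and $\eta>0$ there are $\varepsilon\in(0,\frac14]$ and $C>0$ with this property. If a system is $(\gamma,\varepsilon)$-integral and $\Gamma(x,x)\le k$ for all $x\in X$, then
\[
\rk\Gamma[X,I]\le C\rk\Gamma[X,X]+\eta|X|.
\]
\end{claim}

Indeed, let $X_0\subseteq X$ index a basis of the row space of $\Gamma[X,I]$. The claim, applied to $X_0$ with $k=\gamma$ and $\eta=\frac12$, gives $|X_0|\le2C\rk\Gamma[X_0,X_0]\le2C\rk\Gamma[X,X]$.

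We prove the claim by induction on $k$. If $\varepsilon<1/(4\gamma)$ and $\Gamma(x,x)=0$, then $|\langle u_x,u_y\rangle|\le\sqrt{\varepsilon\gamma}<\frac12$ for all $y$, so row $x$ of $\Gamma$ is zero. This settles $k=0$.

Let $k\ge1$, and let $\varepsilon',C'$ be the constants for $k-1$ and $\eta/2$. Choose an integer $t$ so large that
\[
t>4\gamma(\gamma+1),\qquad \frac{2C'+1}t\le\frac\eta2,\qquad \delta:=\frac{\gamma+1}{\sqrt t}\le\frac{\varepsilon'}{12},
\]
and put $\varepsilon=1/t$. Note that $\varepsilon\le\delta$. Call a $t$-element set $S\subseteq X$ a \emph{simplex} if all off-diagonal entries of $\Gamma[S,S]$ equal the same positive integer. Take a maximal collection of disjoint simplices. Let $q\le|X|/t$ be their number and $X'$ their union. Let $Y$ consist of those $x\in X\setminus X'$ with $\Gamma(x,x)\ne0$. The rows indexed by $X\setminus(X'\cup Y)$ are zero.

\medskip\noindent\emph{The rows in $Y$.}
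Join distinct $x,y\in Y$ when $\Gamma(x,y)\ne0$. Let $\rho$ be the Ramsey number for a monochromatic $K_t$ with $2\gamma+1$ colours. Suppose that $x$ has at least $2\rho$ neighbours. Then $\Gamma(x,y)$ has the same sign for $\rho$ of these neighbours $y$. Among them is a $t$-element set $S$ such that all off-diagonal entries of $\Gamma[S,S]$ are equal. By maximality, their common value is at most $0$. The vector $w=\sum_{y\in S}u_y$ then satisfies
\[
\|w\|^2\le t\gamma+t^2\varepsilon=t(\gamma+1),\qquad|\langle u_x,w\rangle|\ge t/2.
\]
By Cauchy--Schwarz, $t\le4\gamma(\gamma+1)$, a contradiction. So all degrees are less than $2\rho$, and there is an independent set of size at least $|Y|/(2\rho)$. It indexes a nonsingular diagonal submatrix of $\Gamma$. Hence
\begin{equation}
\label{eq:Y}
|Y|\le2\rho\rk\Gamma[X,X].
\end{equation}

\medskip\noindent\emph{The rows in $X'$.}
Let $S$ be one of the chosen simplices, with common value $\mu\ge1$ and centroid $z=\frac1t\sum_{x\in S}u_x$. By convexity, $\|z\|^2\le\gamma$. The Gram matrix of $(u_x)_{x\in S}$ is $\mu J+B$, where $J$ is the all ones matrix, $B$ is symmetric, and the absolute values in each row of $B$ sum to at most $\gamma+1$. The vectors $w_x=u_x-z$, $x\in S$, have Gram matrix $\Pi B\Pi$, where $\Pi=\mathrm{Id}-J/t$. Its diagonal entries satisfy
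\begin{equation}
\label{eq:petal}
\|w_x\|^2\le\|u_x\|^2-\mu+\frac{3(\gamma+1)}t\le k-1+4\delta.
\end{equation}
Its operator norm is at most $\gamma+1$, so $\sum_{x\in S}\langle w_x,v\rangle^2\le(\gamma+1)\|v\|^2$ for every vector $v$. In particular, whenever $\|v\|^2\le\gamma$, there is an $x\in S$ with
\[
|\langle z,v\rangle-\langle u_x,v\rangle|\le\delta.
\]
Apply this first with $v=u_y$ for $y\in I$, and then with $v$ any of the $q$ centroids. We find that every inner product among the original vectors and the centroids is within $\varepsilon+2\delta\le3\delta$ of an integer.

An inner product involving the vectors $w_x$ is a signed sum of at most four such inner products. It is therefore within $12\delta\le\varepsilon'$ of the corresponding signed sum of integers. Together with \eqref{eq:petal}, this shows that adjoining all $w_x$, $x\in X'$, to the original system gives a $(\gamma,\varepsilon')$-integral system. Let $\Gamma'$ be its rounded Gram matrix and $W$ the set of new indices. The diagonal entries of $\Gamma'[W,W]$ are at most $k-1$.

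Write $[v,v']$ for the integer nearest to $\langle v,v'\rangle$, and $z_x$ for the centroid of the simplex containing $x$. We have just seen that
\begin{align*}
[w_x,w_y]&=\Gamma(x,y)-[z_x,u_y]-[w_x,z_y]&&(x,y\in X'),\\
\Gamma(x,y)&=[w_x,u_y]+[z_x,u_y]&&(x\in X',\ y\in I).
\end{align*}
There are only $q$ centroids, so the first identity gives $\rk\Gamma'[W,W]\le\rk\Gamma[X,X]+2q$. The second identity and the induction hypothesis now give
\[
\rk\Gamma[X',I]\le q+C'\bigl(\rk\Gamma[X,X]+2q\bigr)+\frac\eta2|X|\le C'\rk\Gamma[X,X]+\eta|X|.
\]
Together with \eqref{eq:Y}, this proves the claim with $C=C'+2\rho$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

After removing at most one set, we may assume that $\emptyset\notin\F$. All implied constants below depend only on $L$.

\subsubsection{Statements (a) and (b)}

The numbers $\lambda_i$ are the ratios in Nozaki's extension \cite{Noz1} of the Larman--Rogers--Seidel theorem on sets with few distances. Statement (b) is an analogue of that result; see also the modular approach in \cite{Noz2}. Both (a) and (b) follow from the next lemma, in which $L$ may be empty.

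\begin{lemma}
\label{lem:poly}
Let $p$ be a prime and let $f\in\mathbb Q[y]$ have degree at most $d$. Suppose that $f(\theta)$ is $p$-integral for all $\theta\in L$, but $f(1)$ is not. Then a fractional $L$-intersecting family of non-empty subsets of $[n]$, each of size at most $k$, has at most $Cn^d(1+\log_2k)$ members, where $C$ depends only on $L$, $f$ and $p$.
\end{lemma}

\begin{proof}
Since polynomials are $p$-adically continuous, there is an integer $e\ge1$ such that $f(\theta z)$ is $p$-integral whenever $\theta\in L$ and $v_p(z-1)\ge e$. Partition the family according to $\ell=v_p(|A|)$ and the residue of $|A|/p^\ell$ modulo $p^e$. There are at most $p^e(1+\log_2k)$ classes.

On one class, consider the matrix with entries $f(|A\cap B|/|B|)$. For $A\ne B$, the argument of $f$ is $\theta$ or $\theta|A|/|B|$ for some $\theta\in L$, so the entry is $p$-integral. After division by $f(1)$, the matrix is congruent to the identity modulo $p$, and so it is nonsingular. Each column is a polynomial of degree at most $d$ evaluated at the vectors $\one_A$. Hence the class has at most $\sum_{i=0}^d\binom ni$ members.
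\end{proof}

For (b), suppose that $\lambda_i$ is not an integer, and choose a prime $p$ with $v_p(\lambda_i)<0$. The polynomial $f(y)=\prod_{j\ne i}\frac{y-\theta_j}{\theta_i-\theta_j}$ has degree $s-1$, takes only the values $0$ and $1$ on $L$, and has $f(1)=\lambda_i$. Lemma \ref{lem:poly} gives $|\F|=O(n^{s-1}\ln n)$.

For (a), put $L'=L\setminus\{0\}$. The members of $\F$ containing a given point form a fractional $L'$-intersecting family. Apply Lemma \ref{lem:poly} to $L'$, with $p=2$ and $f(y)=\frac12\prod_{\theta\in L'}\frac{y-\theta}{1-\theta}$. It shows that each point lies in $O((j+2)n^{s-1})$ members of $\F$ with size in $[2^j,2^{j+1})$. Counting incidences, we obtain
\[
|\F|=O\Bigl(\sum_{j\ge0}\frac n{2^j}\,(j+2)\,n^{s-1}\Bigr)=O(n^s).
\]

\subsubsection{The general bound}

By (a), we may assume that $\theta_1=\min L>0$. Write $\theta_i=a_i/b$ with a common denominator $b$, and put
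\[
f(y)=\prod_{i=1}^s(y-a_i)=\sum_{j=0}^sf_jy^j,\qquad c=f(b).
\]
Then $f_s=1$ and $c$ is a positive integer. Fix a prime $p$ not dividing $c$. Let $\varepsilon$ and $C_0$ be the constants of Lemma \ref{lem:round} for $\gamma=2b^s$. Choose $\xi>1$ with $b^s(\xi^s-1)\le\varepsilon$, and a positive integer $q$ with $\theta_1\xi^{q-1}\ge1$.

\medskip\noindent\emph{Reduction to sets of nearly equal size.}
For integers $w\ge0$, let
\[
\F_w=\{A\in\F:\xi^w\le|A|<\xi^{w+1}\}.
\]
At the cost of a factor $q$, we may assume that all $w$ with $\F_w\ne\emptyset$ are congruent modulo $q$. From now on $w$ ranges over these values. Define a matrix $P$ indexed by $\F$ by
\[
P(A,B)=\prod_{i=1}^s\bigl(b|A\cap B|-a_i|B|\bigr)=\prod_{i=1}^s\langle b\one_A-a_i\one,\one_B\rangle.
\]
The last expression is an inner product in $(\mathbb R^n)^{\otimes s}$, so $\rk P\le n^s$.

If $B\in\F_w$ and $A\in\F_{w'}$ with $w'>w$, then $|A\cap B|\le|B|<\xi^{w+1}\le\theta_1|A|$. This forces $|A\cap B|=\theta_i|B|$ for some $i$, and so $P(A,B)=0$. Thus $P$ is block triangular, and its diagonal blocks $P_w=P[\F_w,\F_w]$ satisfy
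\begin{equation}
\label{eq:P}
\sum_w\rk P_w\le n^s.
\end{equation}

\medskip\noindent\emph{The matrix of fractions.}
Fix $w$, and let $\sigma_w\ge1$ be the number of different set sizes in $\F_w$. Note that $\sum_w\sigma_w\le n$. We define matrices $H,K,\Lambda$ indexed by $\F_w$. Put $H(A,B)=b|A\cap B|$ and $K=\diag(|A|)$. Put $\Lambda(A,A)=b$, and for $A\ne B$ choose $\Lambda(A,B)=\Lambda(B,A)\in\{a_1,\ldots,a_s\}$ so that
\begin{equation}
\label{eq:Lambda}
H(A,B)\in\{\Lambda(A,B)|A|,\ \Lambda(A,B)|B|\}.
\end{equation}
This relation also holds for $A=B$.

Let $1\le j\le s-1$. The vectors $u_A=\bigl(\sqrt{b\xi^{-w}}\,\one_A\bigr)^{\otimes j}$ have Gram matrix $\xi^{-wj}H^{\circ j}$, so $\rk H^{\circ j}\le n^j$. By \eqref{eq:Lambda},
\[
\Lambda(A,B)^j\le\langle u_A,u_B\rangle\le\xi^j\Lambda(A,B)^j\le\Lambda(A,B)^j+\varepsilon.
\]
These vectors therefore form a $(\gamma,\varepsilon)$-integral system with rounded Gram matrix $\Lambda^{\circ j}$. If $X$ is the set of members of $\F_w$ of one size $k$, then $\Lambda^{\circ j}[X,X]=k^{-j}H^{\circ j}[X,X]$ has rank at most $n^j$. By Lemma \ref{lem:round}, $\rk\Lambda^{\circ j}[X,\F_w]\le C_0n^j$. Summing over the sizes gives
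\begin{equation}
\label{eq:rankLambda}
\rk\Lambda^{\circ j}\le C_0\sigma_wn^j\qquad(1\le j\le s-1).
\end{equation}

\medskip\noindent\emph{Applying the rank inequality.}
Put $D=K^s$. Let $M(A,B)=0$ if $H(A,B)=\Lambda(A,B)|B|$, and $M(A,B)=\Lambda(A,B)^s$ otherwise. Then $M$ has integer entries in $[0,b^s]$. Comparing entries, we have
\[
H^{\circ s}=\Lambda^{\circ s}D+DM-MD,\qquad
\sum_{j=0}^sf_j\Lambda^{\circ j}=c\,\mathrm{Id},\qquad
P_w=\sum_{j=0}^sf_jH^{\circ j}K^{s-j}.
\]
Combining these identities, in which the terms with $j=0$ cancel, gives
\[
G_w:=cD+DM-MD=P_w+\sum_{j=1}^{s-1}f_j\bigl(\Lambda^{\circ j}D-H^{\circ j}K^{s-j}\bigr).
\]
By \eqref{eq:P} and \eqref{eq:rankLambda},
\begin{equation}
\label{eq:G}
\sum_w\rk G_w\le n^s+(s-1)(C_0+1)\,n^{s-1}\sum_w\sigma_w=O(n^s).
\end{equation}

The diagonal entries of $D$ are at most $n^s$ and have at most $1+\log_2n$ different $p$-adic valuations. Lemma \ref{lem:levels} and \eqref{eq:G} give the preliminary bound $|\F_w|=O(n^s\ln n)$. Hence the hypotheses of Theorem \ref{thm:rank} hold with $h=O(\ln n)$, uniformly in $w$. That theorem gives $|\F_w|=O(\sqrt{\ln n}\,\rk G_w)$. Summing over $w$ and using \eqref{eq:G}, we conclude that $|\F|=O(n^s\sqrt{\ln n})$. \qed

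\section{$L$ is a singleton set}
\label{sec:single}

When $s=1$, Theorem \ref{thm:rank} applies directly to the whole family, and no rounding is needed.

\subsection{Proof of Theorem \ref{thm:single}}

\begin{proof}
Let $m$ be the number of non-empty members of $\F$. We may assume that $m\ge2$. Then $b$ divides the size of some non-empty member, so $a<b\le n$. Index a matrix $G$ by the non-empty members, with
\[
G(A,B)=b|A\cap B|-a|B|=\langle b\one_A-a\one,\one_B\rangle.
\]
Clearly $\rk G\le n$. The diagonal entries are $(b-a)|A|$, and each off-diagonal entry is $0$ or $a(|A|-|B|)$. Thus
\[
G=(b-a)D+DM-MD,
\]
where $D=\diag(|A|)$ and $M$ has entries in $\{0,a\}$.

The sets of any one size index a nonsingular diagonal submatrix of $G$, so $m\le n^2$. Hence $\sqrt m\,a\le n^2$, and Theorem \ref{thm:rank} applies with $c=b-a$ and $h=2\log_2n$. Since $92\sqrt2<131$, the result follows.
\end{proof}

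\subsection{The limit of the rank inequality}

We now show that, for fixed $p$, the factor $\sqrt h$ in Theorem \ref{thm:rank} cannot be replaced by $o(\sqrt{h/\ln h})$. This is a statement about integer matrices, and it does not give a lower bound for set families.

\begin{proposition}
\label{prop:sharp}
For every integer $q\ge2$ there are integer matrices $D$ and $M$ of order $q^2$ such that $D$ is diagonal with positive diagonal entries, all entries of $D$ and $M$ have absolute value $e^{O(q^2\ln q)}$, and $\rk(D+DM-MD)\le2q$.
\end{proposition}

\begin{proof}
For each prime $p\le q$ put $e_p=\lceil q/(p-1)\rceil$, and let $W=\prod_{p\le q}p^{e_p}$. By Mertens' estimate $\sum_{p\le q}(\ln p)/p=\ln q+O(1)$, we have $\ln W=O(q\ln q)$.

There are at least $q$ residues modulo $p^{e_p}$ of the form $rp^\ell$ with $1\le r<p$ and $0\le\ell<e_p$. By the Chinese remainder theorem, we can choose $x_1,\ldots,x_q\in[W]$ which have distinct residues of this form for every $p\le q$. Then
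\[
v_p(x_i-x_{i'})\le v_p(x_i)<e_p\qquad(i\ne i',\ p\le q).
\]
Let $Q_i\le W^q$ be the least common multiple of the numbers $|x_i-x_{i'}|$ with $i'\ne i$, and let $Q=q!\,W$. All prime factors of $Q$ are at most $q$, so $\gcd(Q_i,Q)$ divides both $x_i$ and $W$. For $i,j\in[q]$ we can therefore write
\[
k_{ij}:=x_i+jW=\alpha_{ij}Q_i+\beta_{ij}Q
\]
with integers $\alpha_{ij},\beta_{ij}$ and $0\le\alpha_{ij}<Q$. Put $D=\diag(k_{ij})$ and, with $\delta$ the Kronecker symbol,
\[
G\bigl((i,j),(i',j')\bigr)=\alpha_{ij}Q_i\,\delta_{jj'}+\beta_{ij}Q\,\delta_{ii'}.
\]
Each of the two summands has rank at most $q$, and the diagonal of $G$ is that of $D$. Every off-diagonal entry is an integer multiple of $k_{ij}-k_{i'j'}$. Indeed, this difference divides $Q_i$ if $j=j'$, it divides $Q$ if $i=i'$, and in all other cases the entry is zero. So $G=D+DM-MD$ for an integer matrix $M$ whose entries are no larger in absolute value than those of $G$. These are $e^{O(q^2\ln q)}$.
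\end{proof}

\section{Discussion}
\label{sec:discussion}

Theorem \ref{thm:main} reduces the factor $\ln^2n/\ln\ln n$ of \cite{BMM} to $\sqrt{\ln n}$ for every fixed $L$, and gives the bound $O(n^s)$ unless $0\notin L$ and all the $\lambda_i$ are integers. We have not determined the order of the maximum in that remaining case. It includes every singleton $L\ne\{0\}$.

\begin{openproblem}
What is the order of growth of the maximum size of a bisection closed family on $[n]$? In particular, can the exponent $\frac12$ of $\ln n$ in Theorem \ref{thm:single} be lowered?
\end{openproblem}

By Proposition \ref{prop:sharp}, a smaller exponent cannot come from strengthening Theorem \ref{thm:rank} under its present hypotheses. One would need more information about $M$, for example that it is a $0$-$1$ matrix.

For $s\ge2$, the remaining case includes $L=\{\frac1{s+1},\ldots,\frac s{s+1}\}$. Here the $(s+1)$-element sets through a fixed point form a fractional $L$-intersecting family of size $\binom{n-1}s$, so Theorem \ref{thm:main} is tight up to a factor of $O(\sqrt{\ln n})$.

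\begin{openproblem}
Let $L$ be fixed with $|L|=s\ge2$. Does every fractional $L$-intersecting family on $[n]$ have $O(n^s)$ members?
\end{openproblem}

\end{document}
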